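\documentclass[a4paper]{amsart}

\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Prim}{\mathscr{P}}
\newcommand{\Univ}{\mathscr{U}}
\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\bar{\otimes}}}
\newcommand{\cu}{\epsilon}
\newcommand{\cm}{\Delta}

\begin{document}

\title[The Cartier-Milnor-Moore theorem for Rinehart bialgebras]
{A short proof of the Cartier-Milnor-Moore theorem for Rinehart bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Moerdijk and Mr\v{c}un
that projective Lie-Rinehart algebras are equivalent to cocomplete
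graded projective Rinehart bialgebras. It rests on the formula for the
iterated coproduct of a product of primitive elements, and on averaging
over the symmetric group. No graded or cofree coalgebras are needed,
and no Poincar\'{e}-Birkhoff-Witt theorem is assumed.
\end{abstract}

\maketitle

\section{Lie-Rinehart algebras and their enveloping algebras} \label{sec1}

We fix a field $k$ of characteristic zero and a commutative
$k$-algebra $R$. Associative algebras and their homomorphisms are
unital, modules are left modules, and $\ten$ is the tensor product of
left $R$-modules.

The enveloping algebra of a Lie-Rinehart algebra was constructed by
Rinehart \cite{Rin}. Moerdijk and Mr\v{c}un \cite{MM} characterized the
bialgebras which arise in this way from projective modules, extending
the theorem of Cartier, Milnor and Moore \cite{Car,MilMoo}. Their
result is Theorem \ref{theo} below. The first two sections recall the
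notions in its statement. We then derive it from three short lemmas and
from Proposition \ref{retraction}, which is proved in the appendix.
The two proofs are compared in Remark \ref{comparison}.

A {\em Lie-Rinehart algebra} over $R$ consists of an $R$-module $L$, a
$k$-bilinear Lie bracket on $L$, and an $R$-linear Lie algebra map
$L\to\Der_{k}(R)$, written $X\mapsto X(-)$, such that
$[X,rY]=r[X,Y]+X(r)Y$. Morphisms are the $R$-linear maps which preserve
the bracket and the action on $R$.

The {\em universal enveloping algebra} $\Univ(R,L)$ is the $k$-algebra
generated by the algebra $R$ and the vector space $L$, subject to the
relations
\begin{gather}
r\cdot X=rX\;,\qquad X\cdot r-r\cdot X=X(r)\;, \label{rel1}\\
X\cdot Y-Y\cdot X=[X,Y] \label{rel2}
\end{gather}
for $r\in R$ and $X,Y\in L$. Let $\iota\colon L\to\Univ(R,L)$ be the
canonical map. We call a product $X_{1}\cdots X_{n}$ of $n\geq 1$
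elements of $L$ a {\em word} of length $n$, and write $\Univ_{(n)}$ for
the span of $R$ and the words of length at most $n$. By (\ref{rel1})
and induction,
\begin{equation} \label{move}
X_{1}\cdots X_{n}\cdot r-r\cdot X_{1}\cdots X_{n}\in\Univ_{(n-1)}\;.
\end{equation}
Hence $\Univ_{(m)}\Univ_{(n)}\subset\Univ_{(m+n)}$, and multiplication
defines $R$-linear surjections
$$ \mu_{n}\colon L^{\ten n}\to\Univ_{(n)}/\Univ_{(n-1)}\qquad(n\geq 1)\;.$$
By (\ref{rel2}), the map $\mu_{n}$ is invariant under the symmetric
group $\Sigma_{n}$.

\begin{prop} \label{retraction}
If $L$ is a projective $R$-module, then $\iota\colon L\to\Univ(R,L)$
has an $R$-linear left inverse.
\end{prop}

This is a consequence of the Poincar\'{e}-Birkhoff-Witt theorem
\cite[Theorem 3.1]{Rin}, which says that for projective $L$ the map
$\mu_{n}$ identifies $\Univ_{(n)}/\Univ_{(n-1)}$ with the symmetric
power $S^{n}_{R}(L)$. That theorem is quoted in \cite{MM}. We give a
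direct proof in the appendix instead.

\section{Rinehart bialgebras} \label{sec2}

Let $A$ be a $k$-algebra containing $R$ as a subalgebra, not
necessarily central. The tensors $\sum a_{i}\ten b_{i}\in A\ten A$ with
$\sum a_{i}r\ten b_{i}=\sum a_{i}\ten b_{i}r$ for all $r\in R$ form a
$k$-algebra $A\bten A$ under factorwise multiplication. The terminology
of this section is that of \cite{MM}; see also \cite{Kap}.

\begin{dfn}
The algebra $A$ is a {\em Rinehart bialgebra} over $R$ if it is given a
cocommutative coalgebra structure $(\cm,\cu)$ in $R$-modules such that
\begin{enumerate}
\item[(i)] $\cm$ is an algebra homomorphism from $A$ to $A\bten A$, and
\item[(ii)] $\cu(1)=1$ and $\cu(ab)=\cu(a\cu(b))$ for all $a,b\in A$.
\end{enumerate}
A morphism is an algebra homomorphism which is the identity on $R$ and
commutes with $\cm$ and $\cu$.
\end{dfn}

We have $A=R\oplus\bar{A}$ with $\bar{A}=\ker\cu$, and
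$\bar{\cm}(a)=\cm(a)-a\ten 1-1\ten a$ defines a coassociative
cocommutative coproduct on $\bar{A}$. For $n\geq 1$, let
$$ \delta_{n}\colon A\to\bar{A}^{\ten n} $$
be the projection onto $\bar{A}$ followed by $n-1$ applications of
$\bar{\cm}$. Its values are symmetric tensors. The
{\em primitive filtration} $R=A_{0}\subset A_{1}\subset\cdots$ is given
by $A_{n}=\ker\delta_{n+1}$. One says that $A$ is {\em cocomplete} if
this filtration is exhaustive, and {\em graded projective} if all the
$R$-modules $A_{n+1}/A_{n}$ are projective.

The elements of $\Prim(A)=\ker\bar{\cm}\subset\bar{A}$ are called
{\em primitive}. For primitive $x_{1},\dots,x_{n}$, with $n\geq 1$,
condition (ii) and the expansion of
$\prod_{i}(x_{i}\ten 1+1\ten x_{i})$ give
\begin{equation} \label{word}
\cu(x_{1}\cdots x_{n})=0\;,\qquad
\bar{\cm}(x_{1}\cdots x_{n})=\sum_{(I,J)}x_{I}\ten x_{J}\;.
\end{equation}
Here $(I,J)$ runs over the ordered partitions of $\{1,\dots,n\}$ into
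two non-empty sets, and $x_{I}$ is the product of the $x_{i}$,
$i\in I$, in increasing order of $i$. The case $n=2$ shows that
$\Prim(A)$ is closed under commutators. For primitive $x$, applying
$\cu\ten\id$ to $\cm(xr)=xr\ten 1+r\ten x$ yields
$$ xr-rx=\cu(xr)\in R\;. $$
Thus $\Prim(A)$ is a Lie-Rinehart algebra, functorial in $A$, with
$[x,y]=xy-yx$ and $x(r)=xr-rx$.

\begin{ex}
The algebra $\Univ(R,L)$ acts on $R$, with $r$ acting by multiplication
and $X$ by $X(-)$. So it contains $R$, and we put $\cu(u)=u(1)$, which
satisfies (ii). The elements $r\ten 1$ and $X\ten 1+1\ten X$ lie in
$\Univ(R,L)\bten\Univ(R,L)$ and satisfy (\ref{rel1}) and (\ref{rel2}),
so they define a homomorphism $\cm$. Then (\ref{word}) holds for words,
and the coalgebra axioms can be read off from it. This gives a functor
$\Univ$ from Lie-Rinehart algebras to Rinehart bialgebras over $R$.
\end{ex}

\section{Products of primitive elements} \label{sec3}

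For Hopf algebras over a field, the formula in the first lemma is
classical, as is its use to separate products of primitive elements.
The induction in Lemma \ref{onto} is also known in that setting; see
Foissy \cite[Section 3]{Foi}. We observe that these arguments need
neither a field nor a central $R$, once an $R$-linear retraction onto
the generators is available.

\begin{lem} \label{formula}
If $x_{1},\dots,x_{n}$ are primitive elements of a Rinehart bialgebra
$A$, then $x_{1}\cdots x_{n}\in A_{n}$ and
$$ \delta_{n}(x_{1}\cdots x_{n})
   =\sum_{\sigma\in\Sigma_{n}}x_{\sigma(1)}\ten\cdots\ten x_{\sigma(n)}\;.$$
\end{lem}

\begin{proof}
Iterating (\ref{word}), we see that $\delta_{m}(x_{1}\cdots x_{n})$ is
the sum of the tensors $x_{I_{1}}\ten\cdots\ten x_{I_{m}}$ over the
ordered partitions of $\{1,\dots,n\}$ into $m$ non-empty sets. Take
$m=n+1$ and $m=n$.
\end{proof}

\begin{lem} \label{into}
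Let $f\colon\Univ(R,L)\to A$ be a morphism of Rinehart bialgebras, and
suppose that $f\iota\colon L\to A$ has an $R$-linear left inverse $p$.
Then each $\mu_{n}$ has an $R$-linear section,
$f^{-1}(A_{m})=\Univ_{(m)}$ for all $m\geq 0$, and $f$ is injective.
\end{lem}

\begin{proof}
The elements of $f\iota(L)$ are primitive, so
$f(\Univ_{(m)})\subset A_{m}$ by Lemma \ref{formula}. For $n\geq 1$,
the map $\frac{1}{n!}\,p^{\ten n}\circ\delta_{n}\circ f$ therefore
induces an $R$-linear map
$$ \Univ_{(n)}/\Univ_{(n-1)}\to L^{\ten n}\;.$$
By the same lemma, it sends the class of $X_{1}\cdots X_{n}$ to
$\frac{1}{n!}\sum_{\sigma}X_{\sigma(1)}\ten\cdots\ten X_{\sigma(n)}$.
It is thus a section of $\mu_{n}$, and in particular injective. So if
$u\in\Univ_{(n)}\setminus\Univ_{(n-1)}$, then $\delta_{n}(f(u))\neq 0$,
that is, $f(u)\notin A_{n-1}$. This proves that
$f^{-1}(A_{m})=\Univ_{(m)}$. In particular $\ker f$ lies in
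$\Univ_{(0)}=R$, where $f$ is the identity.
\end{proof}

\begin{lem} \label{onto}
Let $A$ be a cocomplete Rinehart bialgebra which, as an $R$-module, is
flat and has $\Prim(A)$ as a direct summand. Then $R$ and $\Prim(A)$
generate the algebra $A$.
\end{lem}

\begin{proof}
Choose an $R$-linear idempotent $e\colon\bar{A}\to\bar{A}$ with image
$\Prim(A)$. Let $a\in A_{n}$ with $n\geq 1$, and put $t=\delta_{n}(a)$.
Applying $\bar{\cm}$ to the $i$-th factor of $t$ gives
$\delta_{n+1}(a)=0$. Since $\bar{A}$ is flat, $t$ comes from
$\bar{A}^{\ten(i-1)}\ten\Prim(A)\ten\bar{A}^{\ten(n-i)}$, and so it is
unchanged when $e$ is applied to its $i$-th factor. As this holds for
every $i$,
$$ t=e^{\ten n}(t)=\sum_{j}x_{j1}\ten\cdots\ten x_{jn} $$
with all $x_{ji}$ primitive. Put
$b=\frac{1}{n!}\sum_{j}x_{j1}\cdots x_{jn}$. Since $t$ is symmetric,
Lemma \ref{formula} gives $\delta_{n}(b)=t$. Hence $a-b\in A_{n-1}$,
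and we conclude by induction on $n$.
\end{proof}

\section{The Cartier-Milnor-Moore theorem} \label{sec4}

\begin{theo}[{Moerdijk and Mr\v{c}un \cite[Theorem 4.1]{MM}}] \label{theo}
There is an adjunction $\Univ\dashv\Prim$ between Lie-Rinehart algebras
and Rinehart bialgebras over $R$. It induces an equivalence from the
full subcategory of Lie-Rinehart algebras with projective underlying
$R$-module to the full subcategory of cocomplete graded projective
Rinehart bialgebras.
\end{theo}

\begin{proof}
Let $\phi\colon L\to\Prim(A)$ be a morphism of Lie-Rinehart algebras.
The elements $r$ and $\phi(X)$ of $A$ satisfy (\ref{rel1}) and
(\ref{rel2}), so there is a unique algebra homomorphism
$f\colon\Univ(R,L)\to A$ with $f|_{R}=\id$ and $f\iota=\phi$. It
commutes with $\cu$ and $\cm$ by (\ref{word}). Conversely,
$\iota\colon L\to\Prim(\Univ(R,L))$ is a morphism of Lie-Rinehart
algebras, so every morphism $f\colon\Univ(R,L)\to A$ arises in this
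way, from $\phi=f\iota$. This natural bijection is the adjunction. Its
unit is $\iota$, and its counit
$\beta\colon\Univ(R,\Prim(A))\to A$ extends the inclusion of $\Prim(A)$.

Suppose that $A$ is cocomplete and graded projective. Each $A_{n}$ has
a projective complement in $A_{n+1}$, so $A=R\oplus\Prim(A)\oplus Q$
with $\Prim(A)$ and $Q$ projective. Then $\beta$ is injective by
Lemma \ref{into} and surjective by Lemma \ref{onto}.

Suppose that $L$ is projective. By Proposition \ref{retraction},
Lemma \ref{into} applies to the identity of $\Univ(R,L)$. It shows that
the $\Univ_{(n)}$ form the primitive filtration, and that
$\Univ_{(n)}/\Univ_{(n-1)}$ is a direct summand of $L^{\ten n}$. Thus
$\Univ(R,L)$ is cocomplete and graded projective, and its module of
primitive elements is $\Univ_{(1)}\cap\ker\cu=\iota(L)$. Since $\iota$
is injective, the unit is an isomorphism.
\end{proof}

\begin{rem} \label{comparison}
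(1) The proof in \cite{MM} that $\beta$ is invertible passes to the
associated graded coalgebras and compares them with the symmetric
coalgebra. It uses the coalgebra structure and the primitive elements
of the associated graded module (Remark 3.4 there), an injectivity
criterion for coalgebra maps (Lemma A.1), the cofreeness of the
symmetric coalgebra (Proposition A.2), and the
Poincar\'{e}-Birkhoff-Witt isomorphism as a map of coalgebras.
Section \ref{sec3} replaces all four. It also proves that the two
filtrations of $\Univ(R,L)$ agree, as asserted in
\cite[Example 3.3]{MM}.

(2) Proposition \ref{retraction} is used only for the unit. It cannot
be avoided there, since it follows from the theorem.

(3) The proof shows that $\beta$ is an isomorphism whenever $A$ is
cocomplete and flat, with $\Prim(A)$ a direct summand. In particular, a
cocomplete Rinehart bialgebra is graded projective as soon as the two
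modules $A_{1}/A_{0}$ and $A/A_{1}$ are projective.
\end{rem}

\appendix

\section{A retraction of the enveloping algebra} \label{secA}

We prove Proposition \ref{retraction} by imposing the relations
(\ref{rel1}) and (\ref{rel2}) one after the other. The first step leads
to an algebra of noncommutative differential operators in the sense of
Kapranov \cite{Kap}, which we let act on the tensor algebra as Calaque
does in \cite[Section 4.2]{Cal}. The second step adapts the action of
$\Sigma_{n}$ used for Lie algebras by Witt and Lazard \cite{Wit,Laz};
see \cite{Lak} for an account, and \cite{Coh,Hig} for Lie algebras over
rings containing $\mathbb{Q}$. In characteristic zero it suffices to
take coinvariants, so the ordered bases and the localization of
Rinehart's proof, which works in any characteristic, are not needed.

Let $L$ be a Lie-Rinehart algebra which is projective over $R$, and let
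$F$ be the algebra generated by $R$ and $L$ subject to (\ref{rel1})
alone. Write $F_{n}$ for the span of $R$ and the words of length at
most $n$. Formula (\ref{move}) holds in $F$ too, and multiplication
gives $R$-linear surjections $L^{\ten n}\to F_{n}/F_{n-1}$.

\begin{lem} \label{free}
The map $L^{\ten n}\to F_{n}/F_{n-1}$ is an isomorphism for every
$n\geq 1$.
\end{lem}

\begin{proof}
By projectivity there are $e_{j}\in L$ and $R$-linear maps
$\xi_{j}\colon L\to R$ such that every $Y\in L$ is the finite sum
$\sum_{j}\xi_{j}(Y)e_{j}$. The expression
$\nabla_{X}Y=\sum_{j}X(\xi_{j}(Y))e_{j}$ is $R$-linear in $X$ and
satisfies $\nabla_{X}(rY)=X(r)Y+r\nabla_{X}Y$. So $\nabla_{X}$ extends
to a degree preserving derivation of
$T=\bigoplus_{n\geq 0}L^{\ten n}$, equal to $X(-)$ on $R$. The
operators $t\mapsto rt$ and $t\mapsto X\ten t+\nabla_{X}t$ satisfy
(\ref{rel1}), and make $T$ an $F$-module. The component of degree $n$
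of $u\cdot 1\in T$ is zero for $u\in F_{n-1}$, and is
$X_{1}\ten\cdots\ten X_{n}$ for $u=X_{1}\cdots X_{n}$. This defines the
inverse map.
\end{proof}

Put $c(X,Y)=XY-YX-[X,Y]\in F$. This is antisymmetric in $X$ and $Y$,
and (\ref{rel1}) gives
\begin{align*}
c(X,rY)-r\,c(X,Y) &= X(r)Y+r[X,Y]-[X,rY]=0\;,\\
c(X,Y)\,r-r\,c(X,Y) &= X(Y(r))-Y(X(r))-[X,Y](r)=0\;.
\end{align*}
So $c$ is $R$-bilinear and its values commute with $R$. Let
$J_{n}\subset F_{n}$ be the span of the elements $u\,c(X,Y)\,v$ with
$u\in F_{a}$, $v\in F_{b}$ and $a+b+2\leq n$. Then $J_{1}=0$ and
$$ \Univ(R,L)=F\big/\textstyle\bigcup_{n}J_{n}=\varinjlim F_{n}/J_{n}\;.$$

\begin{lem} \label{exact}
For every $n\geq 2$ there is an exact sequence of $R$-modules
$$ 0\to F_{n-1}/J_{n-1}\to F_{n}/J_{n}\to S^{n}_{R}(L)\to 0\;,$$
in which the first map is induced by the inclusion.
\end{lem}

\begin{proof}
Put $E=F_{n}/J_{n-1}$. By Lemma \ref{free} we have an exact sequence
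\begin{equation} \label{seq}
0\to F_{n-1}/J_{n-1}\to E\xrightarrow{\ \pi\ }L^{\ten n}\to 0\;.
\end{equation}
For $1\leq i<n$, the class in $E$ of
$X_{1}\cdots X_{i-1}\,c(X_{i},X_{i+1})\,X_{i+2}\cdots X_{n}$ is
$R$-linear in each $X_{j}$. Indeed, a scalar commutes with the factor
$c(X_{i},X_{i+1})$, and by (\ref{move}) it passes the other factors up
to an element of $J_{n-1}$. We obtain $R$-linear maps
$c_{i}\colon L^{\ten n}\to E$, whose images together span
$J_{n}/J_{n-1}$. Define
$$ s_{i}=\id-c_{i}\pi\colon E\to E\;.$$
This map fixes $F_{n-1}/J_{n-1}$ pointwise. In a word of length $n$ it
replaces $X_{i}X_{i+1}$ by $X_{i+1}X_{i}+[X_{i},X_{i+1}]$.

We check the Coxeter relations of $\Sigma_{n}$ on words of length $n$,
displaying only the letters involved. Note that in $E$ the relation
(\ref{rel2}) may be used inside words of length $n-1$. Antisymmetry of
the bracket gives $s_{i}^{2}=\id$. For $j\geq i+2$, both $s_{i}s_{j}$
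and $s_{j}s_{i}$ send $XY\cdots ZW$ to $(YX+[X,Y])\cdots(WZ+[Z,W])$.
Finally,
\begin{align*}
s_{i}s_{i+1}s_{i}(XYZ) &= ZYX+[Y,Z]X+Y[X,Z]+[X,Y]Z\;,\\
s_{i+1}s_{i}s_{i+1}(XYZ) &= ZYX+X[Y,Z]+[X,Z]Y+Z[X,Y]\;,
\end{align*}
and the difference is $[[Y,Z],X]+[Y,[X,Z]]+[[X,Y],Z]$, which is zero by
the Jacobi identity.

Thus (\ref{seq}) is a sequence of $R[\Sigma_{n}]$-modules, with the
trivial action on the left and the permutation action on the right. The
module of coinvariants of $E$ is its quotient by the images of the maps
$\id-s_{i}=c_{i}\pi$, which is $F_{n}/J_{n}$. Since $n!$ is invertible,
taking coinvariants is exact, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{retraction}]
By averaging, $S^{n}_{R}(L)$ is a direct summand of $L^{\ten n}$. It is
therefore projective, and the sequences of Lemma \ref{exact} split. So
the $R$-linear map $F_{1}\to F_{1}/F_{0}\cong L$ extends successively
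to each $F_{n}/J_{n}$, and hence to their colimit $\Univ(R,L)$. The
extension sends $\iota(X)$ to $X$.
\end{proof}

\end{document}
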